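\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\title[Manifolds with prescribed spectral measure]{Noncompact complete Riemannian manifolds of asymptotically constant curvature with prescribed spectral measure of the Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K_0\le 0$ and $E_0=\frac{|K_0|}4(n-1)^2$. We show that every measure with support $[E_0,\infty)$ and no atom at $E_0$ is the spectral measure of the Laplacian of a negatively curved metric on $\R^n$ whose curvature tends to $K_0$. For $K_0<0$ we find the sharp integral rate of decay of the curvature.
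\end{abstract}
\maketitle

\section{Introduction and main results}

Let $(M_n,g)$, $n\ge2$, be a complete noncompact Riemannian manifold, and let $\Delta$ be its self-adjoint Laplacian. We call a finite measure $\mu$ a \emph{spectral measure} of $-\Delta$ if $\mu(B)=0$ exactly when the spectral projection of $-\Delta$ on $B$ vanishes. Its equivalence class, the maximal spectral type, determines the eigenvalues, the absolutely continuous and singular continuous spectra, and their fractal dimensions.

If $M_n$ is simply connected and negatively curved, with sectional curvatures tending to $K_0\le0$, then by \cite{Don}
\[
\sigma_{\rm ess}(-\Delta)=[E_0,\infty),\qquad E_0=\tfrac{|K_0|}4(n-1)^2 .
\]
Under suitable fast convergence this spectrum is purely absolutely continuous \cite{Kum2}. With slower convergence, Kumura \cite{Kum1} embedded an eigenvalue in it. Jitomirskaya and Liu embedded an arbitrary countable set of eigenvalues \cite{JL1} and, for $K_0<0$, some singular continuous spectrum \cite{JL2}. These constructions produce one part of the spectral measure and leave the rest undetermined. The question behind them is which spectral measures are possible. We prove that on $(E_0,\infty)$ the support is the only restriction.

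\begin{theorem}\label{T1}
Let $n\ge2$, $K_0\le0$ and $\eps>0$. Let $\mu$ be any finite measure with $\operatorname{supp}\mu=[E_0,\infty)$ and $\mu(\{E_0\})=0$. There is a smooth complete rotationally symmetric metric on $\R^n$ such that
\begin{enumerate}
\item the sectional curvatures are negative, lie within $\eps$ of $K_0$, and tend to $K_0$ at infinity;
\item $\mu$ is a spectral measure of $-\Delta$.
\end{enumerate}
\end{theorem}

Thus the spectrum may be purely singular continuous of any given measure class with full support. It may be pure point with exactly a given countable dense set of eigenvalues, or purely absolutely continuous and carried by a given set that meets every interval in positive measure. For $K_0=0$ both conditions on $\mu$ are necessary, since the volume is infinite. Earlier prescription theorems, such as those of Colin de Verdi\`ere \cite{CdV} and Hempel, Seco and Simon \cite{HSS}, concern finitely many eigenvalues or the essential spectrum as a set, and use degenerating geometry.

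In the hyperbolic case we also determine how fast the curvature can converge. Let $\kappa(r)$ be the maximum of $|K-K_0|$ over all sectional curvatures at distance $r$ from the origin.

\begin{theorem}\label{T2}
Let $K_0<0$, and let $\mu$ be as in Theorem \ref{T1}.
\begin{enumerate}
\item For any nondecreasing $\omega\ge0$ with $\omega(t)=o(t^2)$ as $t\to0$, the metric can be chosen with $\int_0^\infty\omega(\kappa(r))\,dr<\infty$. In particular one can have $\kappa\in L^p(dr)$ for all $p>2$.
\item It can be chosen with $\kappa\in L^2(dr)$ if and only if Lebesgue measure on $[E_0,\infty)$ is absolutely continuous with respect to $\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
These are integral rates. We do not recover the pointwise rate obtained in \cite{JL2} for one particular measure, and we claim no rate for $K_0=0$.
\end{remark}

For a single one-dimensional operator, results of this kind are known. Gelfand--Levitan theory \cite{GL} recovers a potential from a measure. Denisov \cite{Den} and Killip and Simon \cite{KS} showed that $L^2$ potentials allow very general singular parts, and Kiselev \cite{Kis} found the sharp pointwise rate for embedded singular continuous spectrum. Totik \cite{Tot} showed that every measure with full support on the circle is equivalent to one with decaying recurrence coefficients; see \cite[\S2.10]{OPUC} for the $\ell^p$ version, $p>2$.

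A manifold presents a different problem. For $g=dr^2+f(r)^2g_{S^{n-1}}$, put $c=\frac{n-1}2$ and $h=f^c$. Expansion in spherical harmonics identifies $-\Delta$ with the direct sum over $\ell\ge0$ of the operators
\begin{equation}\label{chan}
-D^2+\frac{h''}h+\frac{\ell(\ell+n-2)}{f^2}\qquad\text{on }L^2(0,\infty),
\end{equation}
each repeated as many times as there are independent harmonics of degree $\ell$. We call them \emph{channels}. One function $f$ has to govern all of them, while singular spectrum is unstable under the smallest perturbations. Our main result is that all channels can nevertheless be prescribed at once.

\begin{theorem}\label{T3}
Let $E\subset(E_0,\infty)$ be a Borel set. Let $\mu_0,\mu_1,\dots$ be finite measures on $(E_0,\infty)$, possibly zero, which are mutually singular and singular with respect to Lebesgue measure. Suppose that every $1_E\,d\lambda+\mu_\ell$ has support $[E_0,\infty)$. Then there is a metric as in Theorem \ref{T1}(1) such that, for every $\ell$, the operator \eqref{chan} is unitarily equivalent to multiplication by $\lambda$ on $L^2(1_E\,d\lambda+\mu_\ell)$. If $K_0<0$, the bound in Theorem \ref{T2}(1) can be imposed, and one can have $\kappa\in L^2$ when $E$ has full measure.
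\end{theorem}

This determines $-\Delta$ up to unitary equivalence. For example, let $E=(E_0,\infty)$ and $\mu_\ell=0$ for $\ell\ge1$. Then $-\Delta$ is equivalent to the constant curvature Laplacian plus an arbitrary singular operator of multiplicity one on $(E_0,\infty)$.

The construction runs as follows. We carry finitely many singular measures, one per channel, and attach to them a single operator $P(r)$. As long as $P(r)$ stays positive, each measure is part of the spectral measure of its channel. A differential sum rule gives a feedback law for the potential which preserves positivity, even after a disturbance. Far from the origin we add new measures, each taking over half of the spectral mass that one channel has in a short interval. In the limit all the mass is accounted for. The algebra is that of the Darboux transformation in operator form \cite{Dei,Sak}. Gradual replacement of Lebesgue measure goes back to \cite{Tot}, and feedback constructions of eigenvalues appear in \cite{Sim,JL1}.

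In \S2 we set up the radial operators, and in \S3 we develop the feedback law. The hyperbolic case is proved in \S4 and the flat case in \S5.

\section{Spectral analysis of the radial operators}

Until \S5 we take $K_0=-1$ and measure energies from $E_0=c^2$. Let $q$ be smooth, with $q=0$ on $[0,1]$ and $|q|\le\frac1{16}$. Define $f=h^{1/c}$ by
\begin{equation}\label{h}
h''=(c^2+V_0+q)h,\qquad V_0=\frac{c(c-1)}{\sinh^2r},\qquad f=\sinh r\ \text{ on }[0,1].
\end{equation}
The function $\varphi=f'/f-\coth r$ solves $c\varphi'+c^2(2\coth r+\varphi)\varphi=q$. Hence $|\varphi|\le\frac14$ and $|\varphi(r)|\le c^{-1}\int_0^re^{-c(r-s)}|q(s)|\,ds$. The sectional curvatures lie between $-f''/f$ and $(1-f'^2)/f^2$, so
\begin{equation}\label{curv}
\kappa(r)\le C\big(|q(r)|+|\varphi(r)|+e^{-r}\sup|q|\big).
\end{equation}
The channels become
\[
L_\ell=-D^2+q+V_\ell,\qquad V_\ell=V_0+\ell(\ell+n-2)f^{-2},
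\]
where $|V_\ell|\le C_\ell e^{-r}$ for $r\ge1$.

Let $L$ be $L_\ell$, possibly with a bounded continuous potential added. Let $u(r,\lambda)\sim r^{c+\ell}$ be its regular solution at $0$, which is entire in $\lambda$. There is a measure $\nu$ such that $\phi\mapsto\hat\phi(\lambda)=\int\phi(r)u(r,\lambda)\,dr$ is unitary onto $L^2(\nu)$ and turns $L$ into multiplication by $\lambda$ \cite{KST}. For $L=L_\ell$ we write $u_\ell,\nu_\ell$. We also put
\[
U=(u,u'),\qquad |U|_\lambda^2=\lambda u^2+u'^2,\qquad \m=\pi^{-1}\sqrt\lambda\,d\lambda\ \text{ on }(0,\infty).
\]

\begin{lemma}\label{embed}
Let $\sigma$ be a finite measure with compact support. If $\int|\hat\phi|^2d\sigma\le\|\phi\|^2$ for all $\phi$ of bounded support, then $\sigma\le\nu$.
\end{lemma}

\begin{proof}
The map $\hat\phi\mapsto\hat\phi$ extends to a contraction $L^2(\nu)\to L^2(\sigma)$. Functions of bounded support contain a core for $L$. So the contraction intertwines multiplication by $\lambda$, and hence by indicator functions. Thus $\int_B|\hat\phi|^2d\sigma\le\int_B|\hat\phi|^2d\nu$ for every Borel set $B$. Near any point some $\hat\phi$ is nonzero.
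\end{proof}

Let $L^{(r)}$ be $L$ translated by $-r$, acting in $L^2(-r,\infty)\subset L^2(\R)$, and let $L^{\rm free}=-D^2$ on $\R$.

\begin{lemma}\label{dos}
Suppose the potential of $L$ tends to $0$ at infinity. Let $\psi$ be piecewise continuous with compact support. As $r\to\infty$, we have $\psi(L^{(r)})\to\psi(L^{\rm free})$ strongly, and $\psi(L^{(r)})\delta_0^{(i)}\to\psi(L^{\rm free})\delta_0^{(i)}$ in $L^2$ for $i=0,1$. Moreover $|U(r,\lambda)|_\lambda^2\,d\nu\to\m$ vaguely on $(0,\infty)$. In particular, for compact $B\subset(0,\infty)$,
\begin{equation}\label{limsup}
\limsup_{r\to\infty}\int_B|U(r,\lambda)|_\lambda^2\,d\nu\le\m(B).
\end{equation}
\end{lemma}

\begin{proof}
The operators converge in the strong resolvent sense, and $L^{\rm free}$ has no eigenvalues. This gives the first claim. For $z$ below the spectra, cut off $(L^{\rm free}-z)^{-1}\delta_0^{(i)}$ near $\pm r/2$. The result solves the equation for $L^{(r)}$ up to an error tending to $0$ in $L^2$. So the second claim holds for the resolvent, and then for $\psi$ by the first. The transform of $\psi(L^{(r)})\delta^{(i)}_0$ is $\pm\psi(\lambda)u^{(i)}(r,\lambda)$, and comparing norms gives the third claim.
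\end{proof}

Finally, fix an orthonormal basis $\phi_1,\phi_2,\dots$ of $L^2(0,1)$ and put $w_\ell=\sum_i2^{-i}|\hat\phi_i|^2$, the transform being that of $L_\ell$. This function is continuous, positive and independent of $q$, and
\begin{equation}\label{mass}
\int w_\ell\,d\nu_\ell=1 .
\end{equation}

\section{Preparations}

\subsection*{A sum rule for several channels}
A \emph{family} is a list $\sigma=(\sigma_\ell)_{\ell\le\ell_0}$ of finite measures carried by disjoint compact sets $S_\ell\subset[\Lambda^{-1},\Lambda]$. Put $S=\bigcup S_\ell$. On the real space $\bigoplus L^2(\sigma_\ell)$ let $A$ be multiplication by $\lambda$, and let $y(r)$ be the vector equal to $u_\ell(r,\cdot)$ on $S_\ell$. Define $P(r)=I-G(r)$, where $G$ has kernel
\[
G(\lambda,\lambda')=\frac{y(\lambda)y'(\lambda')-y'(\lambda)y(\lambda')}{\lambda-\lambda'} .
\]
On $S_\ell\times S_\ell$ this is understood as $\int_0^ru_\ell(s,\lambda)u_\ell(s,\lambda')\,ds$. Writing $(a\otimes b)v=a\ip bv$, we have
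\begin{equation}\label{comm}
PA-AP=y\otimes y'-y'\otimes y,\qquad P'=-y\otimes y+\mathcal D .
\end{equation}
Here $\mathcal D$ has zero diagonal blocks, and $\|\mathcal D\|\le Ce^{-r}\|y\|^2$ with $C$ depending on $\ell_0$ and the distances between the $S_\ell$. The diagonal blocks of $P$ decrease in $r$. So Lemma \ref{embed} gives
\begin{equation}\label{pos}
P(r)>0\text{ for all large }r\quad\Longrightarrow\quad\sigma_\ell\le\nu_\ell\text{ for all }\ell .
\end{equation}

When $P>0$, put
\begin{gather*}
\alpha=\ip y{P^{-1}y},\quad\beta=\ip{y'}{P^{-1}y},\quad\gamma=\ip{y'}{P^{-1}y'},\quad\eta=\ip{Ay}{P^{-1}y},\\
N=\alpha+\gamma,\qquad\mathcal N=\gamma+\eta+\alpha\beta+\tfrac13\alpha^3,\qquad b=-2(2\beta+\alpha^2),\\
\xi=P^{-1}y,\qquad\zeta=P^{-1}y'+\alpha\xi,\qquad Z=1+\|P^{-1}\|+(\|y'\|^2+\ip{Ay}y)^{1/2}.
\end{gather*}
The function $b$ will be our feedback.

\begin{lemma}\label{sim}
We have $\|P^{-1/2}AP^{1/2}-A\|\le N$. Consequently $\mathcal N$ is comparable to $N$ when $N\le1/(4\Lambda)$, with constants depending only on $\Lambda$.
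\end{lemma}

\begin{proof}
Put $\hat A=P^{-1/2}AP^{1/2}$. In an eigenbasis of $P$ with eigenvalues $x_i^2$ we have $\hat A_{ij}=A_{ij}x_j/x_i$. Since $|x-1|\le|x-x^{-1}|$ for $x>0$, the Hilbert--Schmidt norm of $\hat A-A$ is at most that of $\hat A-\hat A^*$. By \eqref{comm} the latter is at most $\sqrt{2\alpha\gamma}\le N$. It follows that $(\Lambda^{-1}-N)\alpha\le\eta\le(\Lambda+N)\alpha$. Also $|\beta|\le N/2$.
\end{proof}

Let $u$ solve the equation of a channel $m$ at an energy $\lambda\notin S$. Define
\begin{gather*}
X=(A-\lambda)^{-1}(yu'-y'u),\\
\tilde U=(\tilde u,\tilde v)=\big(u+\ip\xi X,\ u'+\alpha u+\ip\zeta X\big)=\Theta(r,\lambda)U .
\end{gather*}
The matrix $\Theta$ does not depend on $m$. For $u=u_m$ we also define $X$ and $\tilde U$ at $\lambda\in S_m$, taking the $m$-th block of $X$ to be $\int_0^ryu$.

While $N\le1$, we write $\doteq$ for equality up to $Ce^{-r}Z^{20}$. In formulas that are linear in $U$, the error is allowed an extra factor $|U|+\|X\|$.

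\begin{lemma}\label{ident}
We have $(P^{-1})'\doteq\xi\otimes\xi$, $\alpha'\doteq-b/2$, and
\begin{gather}
\beta'\doteq q\alpha-\eta+\gamma+\alpha\beta,\qquad 4\mathcal N'\doteq(q-b)^2-q^2,\label{sum}\\
\xi'\doteq\zeta,\qquad\zeta'\doteq(q-b-A)\xi,\label{dual}\\
\tilde u'\doteq\tilde v,\qquad\tilde v'\doteq(q-b-\lambda)\tilde u .\label{darb}
\end{gather}
If only channel $\ell$ is involved, these identities are exact, for any $N$, with $q+V_\ell$ in place of $q$. Moreover $\det\Theta=1$. If $d=\operatorname{dist}(\lambda,S)$ and $N\le\min(1,d/2)$, then
\begin{equation}\label{theta}
\|\Theta-I\|\le CN(1+d^{-1}).
\end{equation}
\end{lemma}

\begin{proof}
All terms containing $\mathcal D$ or some $V_\ell$ are errors of the stated size. So we may compute with $y''=(q-A)y$, $P'=-y\otimes y$ and $X'=yu$. The formulas for $P^{-1}$, $\alpha$, $\beta$ and $\xi'$ are then immediate. By \eqref{comm},
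\[
P^{-1}Ay=A\xi-\beta\xi+\alpha P^{-1}y' .
\]
This gives the formula for $\zeta'$. With $s=\ip{Ay}{P^{-1}y'}$ it also gives
\[
\gamma'=2q\beta-2s+\beta^2,\qquad\eta'=2s+\beta^2-\alpha\gamma+\alpha\eta .
\]
Adding these to the derivative of $\alpha\beta+\frac13\alpha^3$, we get $\mathcal N'=q\alpha'+\alpha'^2$, which is \eqref{sum}. For \eqref{darb}, use \eqref{dual} together with $\ip\zeta y=\beta+\alpha^2$ and $\ip{(A-\lambda)\xi}X=\alpha u'-\beta u$.

Put $\mathcal R=P^{-1}(A-\lambda)^{-1}$ and $m_{ij}=\ip{y^{(i)}}{\mathcal Ry^{(j)}}$. Then
\begin{equation}\label{mij}
\Theta=\begin{pmatrix}1&0\\ \alpha&1\end{pmatrix}\begin{pmatrix}1-m_{01}&m_{00}\\-m_{11}&1+m_{10}\end{pmatrix}.
\end{equation}
The identity $\mathcal R-\mathcal R^*=\mathcal R(PA-AP)\mathcal R^*$ gives $m_{10}-m_{01}=m_{10}m_{01}-m_{00}m_{11}$, that is, $\det\Theta=1$. Finally $\mathcal R=P^{-1/2}(\hat A-\lambda)^{-1}P^{-1/2}$, so \eqref{theta} follows from Lemma \ref{sim}.
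\end{proof}

\subsection*{Switching on the feedback}
Let $q_*\to0$ be a potential as in \S2. Let $p(r)=\delta\psi(r-R)$, where $\delta>0$, $0\le\psi\in C_0^\infty(0,1)$ and $\int\psi=1$. Let $\chi$ be smooth, rising from $0$ to $1$ on $[R,R+e^{-R}]$. To \emph{switch to $\sigma$ at $R$} means to keep $q=q_*$ on $[0,R]$ and to put
\[
q=(1-\chi)q_*+\chi b+p\qquad(r\ge R).
\]
While $P>0$, this is a smooth differential equation for $(y,y',P,h,h')$.

\begin{lemma}\label{switch}
There are $\eps_\Lambda,C_\Lambda>0$ with the following property. Fix $q_*$, $\ell_0$, $d>0$, a compact set $F\subset(0,\infty)$, and $\delta,\psi$ with $\sup p\le\eps_\Lambda$. Let $R$ be large. Let $\sigma$ be any family in $[\Lambda^{-1},\Lambda]$ such that $F,S_0,\dots,S_{\ell_0}$ are at mutual distances at least $d$, and
\[
P(R)>0,\qquad N(R)\le\eps_\Lambda,\qquad Z(R)\le e^{R/100}.
\]
Switch to $\sigma$ at $R$. Then the following hold, where $o(1)$ refers to $R\to\infty$.
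\begin{enumerate}
\item The solution is global, $P>0$, $Z\le e^{r/100}$ and $q\to0$. For $r\ge R$,
\[
N+|q-p|+\int_R^\infty q^2\le C_\Lambda\big(N(R)+\sup p^2\big)+o(1).
\]
\item For $m\le\ell_0$, the quantity $|\Theta U_m|_\lambda$ converges uniformly on $F$ as $r\to\infty$. It stays within a factor $1+O_F(\delta)+o(1)$ of its value at $R$.
\item Suppose $u_0(\cdot,0)>0$ on $(0,R]$, and its transform has $-\delta/4\le\tilde v/\tilde u\le1$ at $R$. Then $\inf_{r\ge1}u_0(r,0)>0$.
\item For each $\eps'>0$ there is $s>0$, independent of $\sigma$, such that $|S|\le s$ implies $\limsup_{r\to\infty}N\le\eps'$. In particular $N\to0$ if $|S|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Work on the maximal interval where $P>0$, $N\le1/(4\Lambda)$, $|q|\le\frac1{16}$ and $Z\le2e^{r/100}$. There all errors in Lemma \ref{ident} are $O(e^{-3r/4})$. Integrating the sum rule \eqref{sum}, we get
\[
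4\mathcal N(r)+\int_R^rq^2\le4\mathcal N(R)+\int p^2+o(1).
\]
Since $|b|\le3N$, the stated bound follows. Since $\xi\otimes\xi\le\alpha P^{-1}$, we also have $Z'/Z\le C_\Lambda(N+|q|)+o(1)$. This is below $\frac1{100}$ if $\eps_\Lambda$ is small. So none of the restrictions is ever violated. Finally, $q=b$ for $r\ge R+1$, and $b$ is square integrable with bounded derivative, so $q\to0$.

(2) For $\lambda\in F\cup\{0\}$ we have $\|X\|\le CZ|U|$ and $\|\Theta^{-1}\|=\|\Theta\|\le CZ^5$. So \eqref{darb} becomes
\begin{equation}\label{lin}
\tilde U'=\left[\begin{pmatrix}0&1\\q-b-\lambda&0\end{pmatrix}+O(e^{-r/2})\right]\tilde U .
\end{equation}
Since $\int_R^\infty|q-b|\le\delta+o(1)$, the claim follows.

(3) By \eqref{lin} at $\lambda=0$, the ratio $z=\tilde v/\tilde u$ solves $z'=q-b-z^2+O(e^{-r/2})(1+z^2)$. Thus $|z|\le2$ on $[R,R+1]$ and $z(R+1)\ge\delta/2$. After that, comparison gives $(2(r-R)+4/\delta)^{-1}\le z\le2$. Hence $|\tilde u|$ is bounded below. By \eqref{theta}, $u_0=\tilde u\,(1+O(\Lambda N))$.

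(4) By \eqref{dual}, $\xi$ and $\zeta$ are bounded by a constant $C_R$ independent of $\sigma$. With $k=\sqrt A$, and for $t$ in a bounded set,
\[
\xi(r-t)=\cos(kt)\xi(r)-k^{-1}\sin(kt)\zeta(r)+o(1)\qquad(r\to\infty).
\]
The diagonal blocks of the positive operator $P$ are at most $I$, so $P\le\ell_0+1$. For fixed $T$ and large $r$, it follows that $P^{-1}(r)\ge C^{-1}\big(I+\int_0^T\xi(r-t)\otimes\xi(r-t)\,dt\big)$. Since $\alpha=\ip\xi{P\xi}$, every real $\phi\in L^2(0,T)$ satisfies
\begin{equation}\label{var}
\alpha(r)\le C\Big(\|\phi\|^2+\Big\|\xi(r)-\int_0^T\phi(t)\xi(r-t)\,dt\Big\|^2\Big).
\end{equation}
Let $\epsilon>0$. If $|S|$ is small, there is an even $0\le g\in C_0^\infty(\R)$ with $\|g\|_2\le\epsilon$ and $g\ge1/\epsilon$ on $\pm\sqrt S$. Let $\tilde g$ be its conjugate function. The function $1-(1+g+i\tilde g)^{-1}$ lies in the Hardy space $H^2$, and its derivative is in $L^2$. So it equals $\int_0^\infty\phi(t)e^{ikt}dt$ for a real $\phi\in L^1$ with $\|\phi\|_2\le C\epsilon$. It is within $\epsilon$ of $1$ on $\pm\sqrt S$. Truncating $\phi$ and using \eqref{var}, we get $\limsup\alpha\le C_R'\epsilon^2$.

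Now integrate the formula for $\beta'$ over $[r,r+1]$ and use $|\beta|\le\sqrt\alpha$. This gives $\liminf N\le C\limsup\sqrt\alpha$. Since $\mathcal N$ is eventually nonincreasing up to an integrable error, (4) follows.
\end{proof}

\subsection*{The resulting spectral measures}
Call $(q,\sigma)$ \emph{admissible} if $|S|=0$, if $P>0$ and $q=b$ for large $r$, and if
\[
N\to0,\qquad Z=e^{o(r)},\qquad\inf_{r\ge1}u_0(r,0)>0 .
\]
The pair $q=0$, $\sigma=0$ is admissible. A switch to a family with $|S|=0$, under the hypothesis of Lemma \ref{switch}(3), gives an admissible pair. Indeed $N\to0$ forces $Z'/Z\le o(1)$.

For $\ell\ne m$ put
\[
\mathcal W_{\ell m}(\lambda)=\int_0^\infty u_\ell(r,\lambda)u_m(r,\lambda)f^{-2}dr .
\]
This is a nonzero constant times the limit at infinity of the Wronskian of $u_\ell$ and $u_m$.

\begin{lemma}\label{struct}
Let $(q,\sigma)$ be admissible.
\begin{enumerate}
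\item Each $\nu_m$ is carried by $(0,\infty)$. Off $S$ it equals $\rho_m\,d\lambda=a_m^{-2}\m$, where $a_m=\lim_{r\to\infty}|U_m|_\lambda$ is continuous and positive.
\item $\nu_\ell=\sigma_\ell$ on $S_\ell$.
\item If $m\ne\ell$ and $\mathcal W_{\ell m}$ vanishes at no atom of $\sigma_\ell$, then $\nu_m(S_\ell)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ratio $u_m(r,0)/u_0(r,0)$ is nondecreasing. So $u_m(\cdot,0)$ is positive and not in $L^2$, which gives the first claim. By \eqref{lin} and \eqref{theta}, the limit $a_m$ exists locally uniformly off $S$ and is positive. Lemma \ref{dos} gives $a_m^2\nu_m=\m$ there.

(2) Let $\lambda\in S_\ell$ and $u=u_\ell(\cdot,\lambda)$. Since $q\to0$, solutions grow and decay subexponentially. By \eqref{darb}, $\tilde U$ differs from a free solution by $O(e^{-r/2})$, uniformly on $S_\ell$. Let $U^\circ=(u^\circ,v^\circ)$ and $b^\circ$ be the transform and the feedback for the single measure $\sigma_\ell$. We claim that, uniformly on $S_\ell$,
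\begin{equation}\label{two}
\tilde U=(I+o(1))U^\circ .
\end{equation}

Give the block of $\sigma_\ell$ the index $1$, and the rest the index $2$. Put $M=(-P_{21}P_{11}^{-1},\ I)$, $\check P=MPM^*$, $Y=(P_{11}^{-1}X_1,0)$ and $\check v=u'+\ip{y'}Y$. By the Schur complement formula,
\[
\tilde u=u^\circ+\ip{My}{\check P^{-1}MX},\qquad\tilde v-\alpha\tilde u=\check v+\ip{My'}{\check P^{-1}MX}.
\]
Also $v^\circ=\check v+O(N)u^\circ$. We have $MP=(0,\check P)$ and $X-PY=(0,MX)$. So \eqref{comm} gives
\[
(A_2-\lambda)MX=\check v\,My-u^\circ My' .
\]
It also shows that $\check P,A_2,My,My'$ satisfy the first identity in \eqref{comm}. Their quantity $N$ is at most the original one, and $\lambda$ is separated from the spectrum of $A_2$. Now \eqref{two} follows from Lemma \ref{sim}.

The function $u^\circ$ is the regular solution of $L^\circ=L_\ell-b^\circ$, and $b^\circ$ is bounded and tends to $0$. So $U^\circ$ cannot decay exponentially. By \eqref{two}, $|U^\circ|_\lambda$ converges uniformly on $S_\ell$ to a bounded function $a>0$.

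Let $\varrho=(\nu_\ell-\sigma_\ell)|_{S_\ell}$, which is nonnegative by \eqref{pos}. For $g\in L^2(\varrho)$ write $u_g=\int gu\,d\varrho$, and define $u_g^\circ$ and $X_{1,g}$ likewise. Differentiation shows that
\begin{equation}\label{gram}
\int_0^r(u^\circ_g)^2=\int_0^ru_g^2+\ip{X_{1,g}}{P_{11}^{-1}X_{1,g}} .
\end{equation}
The same identity holds at a single energy. Since $\sigma_\ell+\varrho\le\nu_\ell$, every $v\in L^2(\sigma_\ell)$ satisfies
\[
\int_0^r(u_g+\ip{y_1}v)^2\le\|g\|^2+\|v\|^2 .
\]
Optimizing over $v$, we see that \eqref{gram} is at most $\|g\|^2$. By duality and Lemma \ref{embed}, $\varrho$ is dominated by the spectral measure of $L^\circ$. Apply \eqref{limsup} to $L^\circ$ and the null set $S_\ell$. We get $\int a^2d\varrho=0$, so $\varrho=0$.

(3) By \eqref{gram} at a single energy, and the differential equation, $\int_1^r|U_\ell|^2\le Cr$ on $S_\ell$. Therefore
\[
\mathcal W_{\ell m}^2\le C\liminf_{r\to\infty}r^{-1}\int_1^r|U_m|^2\qquad\text{on }S_\ell .
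\]
By \eqref{limsup} and Fatou's lemma, $\mathcal W_{\ell m}=0$ at $\nu_m$-almost every point of $S_\ell$. Since $f^{-2}=O(e^{-r})$, the function $\mathcal W_{\ell m}$ is analytic near $[0,\infty)$. It is positive at $0$. So $\nu_m|_{S_\ell}$ consists of finitely many atoms, located at zeros of $\mathcal W_{\ell m}$. At any positive zero, variation of parameters gives
\begin{equation}\label{prop}
U_m=c_0U_\ell+O(e^{-r/2}),\qquad c_0\ne0 .
\end{equation}
So an eigenvalue of $L_m$ in $S_\ell$ is an eigenvalue of $L_\ell$, and by (2) an atom of $\sigma_\ell$. This is excluded.
\end{proof}

\section{Proofs in the hyperbolic case}

Let $E$ and $\mu_\ell$ be as in Theorem \ref{T3}. Choose disjoint Lebesgue null sets $B_\ell$ carrying the $\mu_\ell$, and remove them from $E$. From now on, in every admissible pair,
\begin{equation}\label{fam}
S_\ell\subset B_\ell,\qquad\sigma_\ell\text{ is equivalent to }\mu_\ell|_{S_\ell},\qquad\sigma_\ell\text{ has finitely many atoms}.
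\end{equation}

Suppose we are given an admissible pair, a compact set $F\subset(0,\infty)\setminus S$, and numbers $j,R_0,\eps$. A \emph{modification of cost $t$} is an admissible pair $(q^+,\sigma^+)$, with $\sigma^+\ge\sigma$ and $S^+\cap F=\emptyset$, such that for some $R\ge R_0$
\begin{gather*}
q^+=q\text{ on }[0,R],\qquad\sup_{r\ge R}|q^+|+\int_R^\infty(q^+)^2\le t+\eps,\\
\rho_m^+\ge(1-\eps)\rho_m\ \text{ on }F\quad(m\le j).
\end{gather*}
The next two lemmas hold for all choices of $F,j,R_0,\eps$. We use repeatedly that $u_0'(r,0)/u_0(r,0)\to0$. This holds for any positive solution at zero energy when the potential tends to $0$.

\begin{lemma}\label{break}
For each $m$ there is a modification of cost $0$ with $\sigma^+=\sigma$ and $\nu_m^+=\sigma_m+\rho_m^+\,d\lambda$.
\end{lemma}

\begin{proof}
A switch to the same family, with $\delta$ small and then $R$ large, is a modification of cost $0$. This follows from Lemma \ref{switch} and \eqref{theta}. It changes each given value $\mathcal W_{\ell m}(\lambda)$ arbitrarily little. There are finitely many atoms. So by Lemma \ref{struct} it suffices to make $\mathcal W_{\ell m}(\lambda)$ nonzero at one atom $\lambda=k^2$ where it vanishes.

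Choose $R\to\infty$ with $u_\ell(R+\frac12,\lambda)=0$. After the switch, $q^+=p+O(\delta^2)+o(1)$ on $[R,\infty)$. Divide $\int_R^\infty u_\ell u_mf^{-2}$ by $c_0k^{-2}|U_\ell(R)|_\lambda^2f(R)^{-2}$. By \eqref{prop}, the quotient is $J(0)+o(1)$ before the switch and $J(\delta)+O(\delta^2)+o(1)$ after it. Here
\[
J(\delta)=\int_0^\infty\phi^2H^{-2/c}dt,\qquad\phi''=(\delta\psi-\lambda)\phi,\qquad H''=(c^2+\delta\psi)H,
\]
and $\phi,H$ have the Cauchy data of $\sin k(t-\frac12)$ and $e^{ct}$ at $t=0$.

Let $\psi$ concentrate at $\frac12$. Then $\partial_\delta\phi|_{\delta=0}\to0$, while $\partial_\delta\log H|_{\delta=0}$ tends to $(1-e^{-2c(t-1/2)})_+/(2c)$. So $J'(0)<0$ for a suitable $\psi$. For $\delta$ small and $R$ large, the switch therefore changes $\mathcal W_{\ell m}(\lambda)$.
\end{proof}

\begin{lemma}\label{insert}
Fix $\ell$ and a compact set $I\subset(0,\infty)$ disjoint from $S\cup F$.
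\begin{enumerate}
\item Suppose $I\subset B_\ell$ contains finitely many atoms of $\mu_\ell$. There is a modification of cost $0$ which adds a positive multiple of $\mu_\ell|_I$ to $\sigma_\ell$.
\item Suppose $I$ is an interval, $I\cup S\subset[\Lambda^{-1},\Lambda]$, and $|I|$ is small in terms of $\Lambda$. There are a modification of cost $C_\Lambda|I|$, with $S^+\subset S\cup I$, and a compact set $F'\subset I\cap E$ such that
\[
\int w_\ell\,d(\sigma^+_\ell-\sigma_\ell)+\int_{F'}w_\ell\,d\nu^+_\ell\ \ge\ \frac13\int_Iw_\ell\,d\nu_\ell .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\sigma^0=0$ in case (1) and $\sigma^0=\frac12\nu_\ell|_I$ in case (2). Regard $\sigma^0$ as a family in channel $\ell$ for the present potential, and mark its quantities by a superscript $0$.

\emph{Step 1: the limit of $\Theta^0$.} In case (1), $\Theta^0=I$. In case (2), the transform and a translation turn $G^0(r)$ into
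\[
\tfrac12\,1_I(L^{(r)})\,1_{(-\infty,0)}\,1_I(L^{(r)}).
\]
So $P^0\ge\frac12$. By Lemma \ref{dos}, $\alpha^0,\beta^0,\gamma^0$ and the numbers $m_{ij}^0$ in \eqref{mij} converge as $r\to\infty$, and $\lim N^0\le C_\Lambda|I|$. By equicontinuity, $\Theta^0(r,\lambda)\to\Theta_\infty(\lambda)$ uniformly on $F\cup\{0\}$.

Since $b^0=-2(\alpha^0)'$ converges, its limit is $0$. Passing to the limit in \eqref{darb}, we see that $\Theta_\infty$ commutes with $\left(\begin{smallmatrix}0&1\\-\lambda&0\end{smallmatrix}\right)$. It has determinant $1$. Hence it preserves $|\cdot|_\lambda$, and $\Theta_\infty(0)$ is upper triangular with diagonal entries $\pm1$.

\emph{Step 2: replacing $\sigma^0$.} Fix $R$, and let $\sigma'$ be a measure on $I$, placed in channel $\ell$. Its Gram operator is $TT^*$, where $T:L^2(0,R)\to L^2(\sigma')$ is the map $\phi\mapsto\hat\phi$. We have
\[
(I-TT^*)^{-1}=I+T(I-T^*T)^{-1}T^* ,
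\]
and $T^*T=\int u_\ell(\cdot,\lambda)\otimes u_\ell(\cdot,\lambda)\,d\sigma'$ is norm continuous under weak convergence of $\sigma'$. So if $\sigma'$ is weakly close to $\sigma^0$, its operator $P(R)$ is at least $\frac13$. Its quantities $N(R)$ and $\Theta(R,\cdot)$ are then as close as we like to $N^0(R)$ and $\Theta^0(R,\cdot)$.

\emph{Step 3: joining the families.} Add $\sigma'$ to $\sigma_\ell$, and split $P$ into the old block $P_o$ and the new block $P_n$. The off-diagonal block is $-G_{on}$, where
\[
G_{on}(\cdot,\lambda')=(A_o-\lambda')^{-1}\big(y_ou_\ell'(\lambda')-y_o'u_\ell(\lambda')\big).
\]
The old quantity $N$ tends to $0$, and $I$ is separated from $S$. So Lemma \ref{sim} and \eqref{limsup} give $\|P_o^{-1/2}G_{on}\|\to0$ as $R\to\infty$. Thus at $r=R$,
\[
(P_o\oplus P_n)^{-1/2}P\,(P_o\oplus P_n)^{-1/2}=I+o(1).
\]
For $\lambda\in F\cup\{0\}$, the old components of the vectors $(P_o\oplus P_n)^{-1/2}y^{(i)}$ and $(P_o\oplus P_n)^{-1/2}(A-\lambda)^{-1}y^{(i)}$ are $o(1)$. Their new components are bounded. For the joint family we conclude that $P(R)>0$, $Z(R)=e^{o(R)}$, and
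\[
N(R)=\lim N^0+o(1),\qquad\Theta(R,\lambda)=\Theta_\infty(\lambda)+o(1).
\]

Now switch to the joint family, with $\delta$ small and $R$ large. By Step 1, $\tilde v/\tilde u=o(1)$ at zero energy, so Lemma \ref{switch}(3) applies. By Step 1 and Lemma \ref{switch}(2), for $m\le j$ and $\lambda\in F$,
\begin{equation}\label{amp}
|\Theta U_m|_\lambda(r)=a_m(\lambda)\big(1+O(\delta)+o(1)\big)\qquad(r\ge R).
\end{equation}
Lemma \ref{switch}(1) gives the required cost. If $\sigma'$ is carried by a compact null set, the new pair is admissible and \eqref{amp} gives the bound for $\rho_m^+$. Taking $\sigma'$ to be a small multiple of $\mu_\ell|_I$ proves (1).

\emph{Step 4: the choice of $\sigma'$ in case (2).} With $\delta$ and $R$ fixed, divide $I$ into intervals $I_i$. Make them so short that $w_\ell$ is nearly constant on each, and that any $\sigma'$ with $\sigma'(I_i)=\sigma^0(I_i)$ is close enough to $\sigma^0$.

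The open middle third of $I_i$ is charged by $\mu_\ell$ or by $1_E\,d\lambda$. In the first case, let $\sigma'|_{I_i}$ be a multiple of $\mu_\ell$ restricted to a compact subset of that third, chosen in accordance with \eqref{fam}. Otherwise let $\sigma'|_{I_i}=t_i\m|_{F_i}$, where $F_i$ is a compact subset of $E$ in that third, of positive measure. Put $F'=\bigcup F_i$. Let $\sigma^+$ be the joint family with the parts on $F'$ deleted.

The distance from $F\cup F'\cup\{0\}$ to $S^+$ has a positive lower bound that does not depend on the choice of the $F_i$. By Lemma \ref{switch}(4), if the $F_i$ have small enough measure, then $\limsup N\le\eps'$ after the switch. Here $\eps'$ is as small as we please relative to that bound and to $\delta$. By \eqref{pos} and \eqref{limsup}, for the potential after the switch,
\begin{equation}\label{rakh}
\limsup_{r\to\infty}\int_{F_i}|U_\ell(r)|_\lambda^2\,d\m\le\m(F_i)/t_i .
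\end{equation}

Now switch to $\sigma^+$ at a large $R'$. Passing to a diagonal block of $P$ does not increase $N$ or $Z$. So by \eqref{theta}, at $R'$ the matrices $\Theta$ of both families are $I+O(\eps')$ on $F\cup\{0\}$. That of $\sigma^+$ is also $I+O(\eps')$ on $F'$. Lemma \ref{switch} applies again and gives an admissible pair, at arbitrarily small additional cost.

On $F$, the function $a_m^+$ is within a factor $1+O(\delta)$ of $a_m$, by \eqref{amp}. On $F'$, the function $a_\ell^+$ is within such a factor of $|U_\ell(R')|_\lambda$. By the Cauchy--Schwarz inequality and \eqref{rakh},
\[
\nu_\ell^+(F_i)=\int_{F_i}\frac{d\m}{(a_\ell^+)^2}\ge\frac{\m(F_i)^2}{\int_{F_i}(a_\ell^+)^2d\m}\ge(1-O(\delta))\,t_i\m(F_i).
\]
Since $t_i\m(F_i)=\frac12\nu_\ell(I_i)$, this proves (2).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3} for $K_0<0$]
By scaling we may take $K_0=-1$. We build a sequence of admissible pairs, starting from $(0,0)$, together with increasing compact sets $F\subset E$. The \emph{deficit} of channel $\ell$ is
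\[
d_\ell=1-\int w_\ell\,d\sigma_\ell-\int_Fw_\ell\rho_\ell\,d\lambda .
\]
It is nonnegative by \eqref{mass}. Stage $j$ consists of finitely many modifications beyond radius $j$. Each uses the current $F$ and the channels $m\le j$, and their parameters $\eps$ sum to less than $2^{-j}$.

First enlarge $F$ so that $|(E\setminus F)\cap(0,j)|<1/j$. By Lemma \ref{insert}(1) and inner regularity, arrange that $\mu_\ell(\R\setminus S_\ell)<1/j$ for $\ell\le j$. Then do the following for each $\ell\le j$ in turn.

Apply Lemma \ref{break}, so that $\nu_\ell=\sigma_\ell+\rho_\ell\,d\lambda$. Enlarge $F$ so that $\int_{E\setminus F}w_\ell\rho_\ell<2^{-j}$. Now $d_\ell$ is the mass of $w_\ell\rho_\ell\,d\lambda$ on the open set $(0,\infty)\setminus(S\cup F)$. If $d_\ell\le2^{-j}$, go on to the next channel. This always happens when $E$ has full measure.

Otherwise fix $\Lambda$ such that $[\Lambda^{-1},\Lambda]$ contains $S$ and nine tenths of that mass. Choose finitely many disjoint closed intervals in $[\Lambda^{-1},\Lambda]\setminus(S\cup F)$ which carry $\frac34$ of the mass and have lengths at most $t$. Here $t$ is as small as we wish. Apply Lemma \ref{insert}(2) to them one after another. In each application, temporarily include the untreated intervals in the set on which densities are preserved, and afterwards add $F'$ to $F$. With small enough parameters, this reduces $d_\ell$ by a factor $\frac45$ or better. The individual costs are at most $C_\Lambda t$, and their sum is at most $C_\Lambda\Lambda$.

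Over stage $j$, the deficit of a channel $\ell<j$ therefore changes from $d_\ell$ to at most $\frac45d_\ell+C2^{-j}$. So every deficit tends to $0$.

The potentials stabilize on bounded intervals to a smooth $q$. Taking all costs small, we get $q\to0$ with $\sup|q|$ as small as we like. By \eqref{curv} the metric has property (1) of Theorem \ref{T1}.

The channel operators converge in the strong resolvent sense, so their measures converge vaguely to $\nu_\ell$. Lower bounds for measures survive vague limits. If the superscript $(j)$ marks the end of stage $j$, then for $j\ge\ell$
\[
\nu_\ell\ \ge\ \sigma_\ell^{(j)}+(1-2^{-j})\,1_{F^{(j)}}\,\rho_\ell^{(j)}\,d\lambda .
\]
The measures on the right are absolutely continuous with respect to $1_E\,d\lambda+\mu_\ell$, and their integrals against $w_\ell$ tend to $1$. By \eqref{mass}, $\nu_\ell\ll1_E\,d\lambda+\mu_\ell$. The sets $F^{(j)}$ exhaust $E$ and the sets $S_\ell^{(j)}$ exhaust $\mu_\ell$. So the reverse relation holds too.

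It remains to bound the curvature. Replacing $\omega(t)$ by $\int_0^{2t}s\sup_{0<x\le s}x^{-2}\omega(x)\,ds$, we may assume that $\omega$ is convex. By \eqref{curv} and Jensen's inequality, it suffices to make $\int\omega(C|q|)\,dr$ finite for a fixed $C$. Modifications of cost $0$ contribute arbitrarily little to $\int q^2$. A round of applications of Lemma \ref{insert}(2) contributes at most $C_\Lambda\Lambda+1$ to $\int q^2$, while $|q|\le2C_\Lambda t$ there. Since $t$ is chosen after $\Lambda$ and $\omega(s)=o(s^2)$, its contribution to $\int\omega(C|q|)$ can be made arbitrarily small. If $E$ has full measure there are no such rounds, so we can have $q\in L^2$ and hence $\kappa\in L^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1} and \ref{T2}]
Write $\mu=\mu_{\rm ac}+\mu_{\rm s}$, and let $E$ be the set where the density of $\mu_{\rm ac}$ is positive. The measure $\mu_{\rm s}$ charges every open subset of $O=(E_0,\infty)\setminus\operatorname{supp}\mu_{\rm ac}$. Enumerate the pairs $(J,\ell)$, where $J\subset O$ is an open interval with rational endpoints and $\ell\ge1$. For each pair in turn, choose a compact Lebesgue null set in $J$ of positive $\mu_{\rm s}$-measure, disjoint from those chosen before. This is possible because finitely many such sets are nowhere dense.

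For $\ell\ge1$, let $\mu_\ell$ be the restriction of $\mu_{\rm s}$ to the sets chosen for $\ell$. Move the rest of $\mu_{\rm s}$, together with $\mu_1$, to the index $0$, and lower the other indices by one. Theorem \ref{T3}, whose flat case is proved in \S5, now gives Theorem \ref{T1} and the existence statements of Theorem \ref{T2}.

Conversely, let $K_0=-1$ and $\kappa\in L^2$. The positive function $z=f'/f$ solves $(z-1)'+(z+1)(z-1)=f''/f-1$. So $z-1\in L^2\cap L^\infty$ on $[1,\infty)$, and
\[
h''/h-c^2=c(c-1)(z^2-1)+c(f''/f-1)\in L^2(1,\infty).
\]
By the theorem of Deift and Killip \cite{DK}, a half-line operator with an $L^2$ potential has positive spectral density at almost every positive energy. Decoupling at $r=1$ does not change the absolutely continuous part. Hence $d\lambda\ll\mu$ on $[E_0,\infty)$.
\end{proof}

\section{Proof in the flat case}

We let the limiting curvature tend to $0$ during the construction. For $0<s\le1$, define \emph{$s$-admissible} pairs as before, with the following changes. The constant $c^2$ in \eqref{h} becomes $c^2s^2$, and energies are measured from this threshold. We require $f'/f\to s$, and we impose the bound $|q|\le s^2/16$ only for large $r$. In \S\S3--4 that bound served only to give $|V_\ell|\le C_\ell e^{-sr}$ for large $r$. So, after rescaling $r$, all the lemmas there hold for $s$-admissible pairs.

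\begin{lemma}\label{ramp}
Let an $s$-admissible pair be given, with a compact set $F$ above the threshold and disjoint from $S$, and numbers $j,R_0,\eps$. There is an $s/2$-admissible pair with the same family such that:
\begin{enumerate}
\item the metric is unchanged up to some $R\ge R_0$, and beyond $R$ its curvatures lie in $[-2s^2,-s^2/8]$;
\item $\rho_m^+\ge(1-\eps)\rho_m$ on $F$ for $m\le j$.
\end{enumerate}
Here sets and measures are taken in the unshifted energy variable.
\end{lemma}

\begin{proof}
Fix a smooth function $\tau$ on $[0,T]$ which decreases slowly from $c^2s^2$ to $c^2s^2/4$ and is constant on $[0,1]$ and $[T-1,T]$. On $[R,R+T]$ put $h''/h=V_0+\tau(r-R)$, cutting off the old $q=o(1)$ smoothly just after $R$. If $\tau$ varies slowly enough and $R$ is large, then $h'/h-\sqrt\tau$ and $(h'/h)'$ are small. So the curvatures are close to $-\tau/c^2$. Also, the adiabatic invariant $|U_m|^2_{\lambda-\tau}/\sqrt{\lambda-\tau}$ changes by a factor close to $1$, uniformly on $F$. By Lemma \ref{struct}(1), this invariant at large $r$ is $1/(\pi\rho_m)$.

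The operator $P$ and the number $N$ do not depend on the origin of the energy. While $N\le1$, the formulas for $\alpha'$ and $\gamma'$ and Lemma \ref{sim} give $N'\le CN+o(1)$ on $[R,R+T]$. Since $T$ is fixed, $P$ stays positive, and $N=o(1)$ and $Z=e^{o(R)}$ at $R+T$.

The new threshold lies below the old spectrum. So the regular solution $u_0$ at that energy is positive on $(0,R]$, and $u_0'/u_0$ tends to a positive constant at $R$. The Riccati equation on $[R,R+T]$ then gives $0<u_0'/u_0<1$ at $R+T$, with margins independent of $R$. Now switch to the same family at $R+T$, with the new threshold and small $\delta$. The proof of Lemma \ref{switch} applies, because the constants in the bounds for $V_\ell$ do not depend on $R$. This gives the lemma.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3} for $K_0=0$]
Run the induction of \S4, applying Lemma \ref{ramp} before each stage. At each stage use only the parts of $E$ and $\mu_\ell$ above the current threshold. The measure $1_E\,d\lambda+\mu_\ell$ has full support there, so the deficits are reduced as before. Lemma \ref{ramp} preserves $\sigma$ and nearly preserves the densities on $F$. Hence the deficits tend to $0$. The thresholds tend to $0$, so $E$ and the $\mu_\ell$ are exhausted. The same limit argument shows that $\nu_\ell$ is equivalent to $1_E\,d\lambda+\mu_\ell$.

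With all costs small relative to the current $s^2$, the curvatures are negative, bounded, and tend to $0$. To bring them within $\eps$ of $0$, carry out the construction for suitably dilated $E$ and $\mu_\ell$, and rescale the metric.
\end{proof}

\end{document}
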